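\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[small]{titlesec}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\HP}{\mathcal{HP}(S,p)}
\newcommand{\cg}{\langle g\rangle}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\arccosh}{arccosh}

\title{A short proof of Huang's identity for closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Huang's McShane-type identity writes the angle $2\pi$ at a point of a closed hyperbolic surface as a sum over immersed half-pants. We derive it from the Lebesgue density theorem and a computation with a single isometry, using neither the Birman--Series theorem nor ergodicity. One convex hull construction then gives closed formulas for all of the summands.
\end{abstract}

\section*{Introduction}

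McShane's identity \cite{mcshane_thesis} states that the lengths of the simple closed geodesics $\gamma$ on a hyperbolic torus with one cusp satisfy
\[
\sum_{\gamma}\frac{1}{1+e^{\ell\gamma}}=\frac12 .
\]
Its proof has two parts. The rays leaving the cusp are sorted into gaps according to how they first cross themselves, and the rays that never do so are shown to form a null set. The second part comes from the theorem of Birman and Series \cite{birman_series}.

The same plan gave identities for all cusped surfaces \cite{mcshane_cusps}, and for surfaces with geodesic boundary or small cone angles \cite{mirzakhani,twz}. For closed surfaces, McShane treated genus two \cite{mcshane_genus2}, and Luo and Tan decomposed the unit tangent bundle in every genus \cite{luo_tan}. Huang \cite{huang} decomposed instead the circle of directions at an arbitrary point $p$ of a closed surface $S$, and obtained
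\[
\sum_{P\in\HP}\Gap(P)=2\pi ,
\]
a sum over certain immersed half-pants. His proof, the only earlier one we know of, begins by extending the Birman--Series counting argument. He then divides the half-pants into three topological types and evaluates the gap for each.

In this note we replace the counting by the following observation: whenever a ray from $p$ meets a closed geodesic of bounded length, a definite proportion of the neighbouring rays cross themselves. The identity follows at once. To evaluate the summands, we pull the boundary of a pair of half-pants tight against the preimages of $p$. What remains is embedded in $S$, and since the total angle at $p$ is $2\pi$, only one preimage can be caught. Its position determines the gap.

Lassos, half-pants, their description as convex hulls and the shape of the final formulas are all due to Huang. Lemma~\ref{crossing} is a form of his spiral-angle computation. It is also the analogue, for an interior point, of the ``deadzones'' that Goodman-Strauss and Rieck \cite{gsr} construct in the universal cover of a cusped surface; see also \cite{parlier} for gaps attached to immersed half-pants. For the punctured torus, the Birman--Series theorem was avoided by Bowditch \cite{bowditch} and by Schmidt and Sheingorn \cite{schmidt_sheingorn}, the latter by estimating the proportion removed at each stage of a Cantor construction. Density point arguments and pulling curves tight are classical devices.

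Surfaces are oriented. Besides plane hyperbolic geometry we use two standard facts. The first is that finitely many closed geodesics suffice to cut $S$ into discs. The second is Lebesgue's density theorem: for almost every point $v$ of a measurable subset $E$ of the circle, $|E\cap U|/|U|\to1$ as the arc $U\ni v$ shrinks to $v$.

\section{Sparsity of simple rays}

\begin{thm}\label{sparse}
Let $p$ be any point of a closed hyperbolic surface $S$. Almost every geodesic ray from $p$ crosses itself.
\end{thm}

The proof has two steps.
\begin{enumerate}
\item For each deck transformation $g$, find the arc $I_g$ of directions whose rays run into their own $g$-translates.
\item Show that these arcs fill a definite proportion of arbitrarily short arcs around almost every direction.
\end{enumerate}

\subsection{Notation and proof}

Write $S=\mathbb H/\Gamma$ and fix a lift $o$ of $p$. The points of $\Gamma o$ are called \emph{marked}. Let $r_v$ be the unit speed ray from $o$ in the direction $v$. We call $v$ \emph{regular} if $r_v$ contains no marked point other than $o$. All but countably many directions are regular, and a regular ray never runs along an axis of $\Gamma$. The projection of a regular ray crosses itself exactly when
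\begin{equation}\label{return}
r_v(t)=g\,r_v(s),\qquad t>s>0,
\end{equation}
has a solution for some $g\in\Gamma\setminus\{1\}$.

Fix $g\neq1$, with axis $A$, translation length $\ell$ and attracting fixed point $g^+$, and let $d$ be the distance from $o$ to $A$. If $d=0$, a regular ray moves steadily away from $A$, so \eqref{return} has no solution and we put $I_g=\emptyset$.

Suppose that $d>0$. Take Fermi coordinates $(y,\rho)$, with $y$ measured along $A$ and $\rho$ the signed distance from $A$, such that $o=(0,d)$ and $g(y,\rho)=(y+\ell,\rho)$. We picture $A$ as horizontal, with $o$ above it. A direction at $o$ is specified by its angle $\theta$ from the downward perpendicular, counted positively towards increasing $y$. Define $0<\omega<\alpha<\frac\pi2$ and the arc $I_g$ by
\[
\cot\omega=\sinh d,\qquad \cot\alpha=\tanh\tfrac\ell2\,\sinh d,\qquad I_g=(\omega,\alpha).
\]
In the same coordinate, $I_{g^{-1}}=(-\alpha,-\omega)$.

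\begin{lem}\label{crossing}
The directions $\pm\alpha$ point to $g^{\pm1}o$, and $\omega$ points to $g^+$. The ray $r_\theta$ meets $A$ if and only if $|\theta|<\omega$. It satisfies \eqref{return} if and only if $\theta\in I_g$. In that case the solution is unique, and $t$ is the time of the first self-intersection of the ray in $\mathbb H/\cg$.
\end{lem}

\begin{proof}
In the hyperboloid model, $(y,\rho)$ is the point $(\cosh\rho\cosh y,\cosh\rho\sinh y,\sinh\rho)$ and geodesics are plane sections. For $0<\theta<\pi$, the ray $r_\theta$ is therefore the graph
\begin{equation}\label{graph}
\tanh\rho=\tanh d\,(\cosh y-k\sinh y),\qquad y\geq0,\qquad k=\frac{\cot\theta}{\sinh d}.
\end{equation}
It meets $A$ exactly when $k>1$, and is asymptotic to $A$ when $k=1$. For $j\geq1$, the right side takes equal values at $y$ and $y+j\ell$ exactly when
\[
k=\tanh\bigl(y+\tfrac{j\ell}2\bigr).
\]
For $j=1$, the solution is $y=0$ if $k=\tanh\frac\ell2$, and there is a solution $y>0$ if and only if $\tanh\frac\ell2<k<1$, that is, $\theta\in I_g$. Writing $k=\tanh m$, the later of the two points has coordinate $m+\frac{j\ell}2$, which is least for $j=1$. Negative angles are mirror images of positive ones. For $-\pi\leq\theta\leq0$ the coordinate $y$ does not increase along the ray, so \eqref{return} has no solution.
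\end{proof}

\begin{proof}[Proof of Theorem \ref{sparse}]
Let $E$ be the closed set of directions lying in no $I_g$. We must show that $E$ is null. Choose finitely many closed geodesics, of lengths at most $L$, that cut $S$ into discs. Their lifts form a locally finite family of axes which cut $\mathbb H$ into bounded polygons. A regular ray $r_v$ thus meets infinitely many of these axes, and their distances $d$ from $o$ tend to infinity.

For each such axis, Lemma~\ref{crossing} places $v$ in the arc $U=(-\alpha,\alpha)$. This arc contains $I_g$ and $I_{g^{-1}}$, so
\[
\frac{|E\cap U|}{|U|}\leq\frac{\omega}{\alpha}\leq\frac{\tan\omega}{\alpha}=\tanh\frac\ell2\cdot\frac{\tan\alpha}{\alpha}.
\]
As $d\to\infty$ we have $\alpha\to0$, and the upper limit of the right side is at most $\tanh\frac L2<1$. No regular direction is therefore a density point of $E$, and $E$ is null.
\end{proof}

\section{The closed surface identity}

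We recall Huang's definitions in the notation above, deduce the identity, and then compute its terms.

\subsection{Half-pants as convex hulls}

Let $g$ be as above, with $d>0$. The closed convex hull $C$ of $\cg o$ is the strip between $A$ and the broken geodesic through the points $g^jo$, which we call \emph{tips}. The annulus $P_g=C/\cg$, with its isometric immersion into $S$, is a pair of \emph{half-pants}. Its boundary consists of a closed geodesic $\gamma$ of length $\ell$, the \emph{cuff}, and a geodesic loop $\gamma_p$ based at $p$, the \emph{zipper}. The zipper represents $g^{\pm1}\in\pi_1(S,p)$, so $P_g=P_h$ if and only if $h=g^{\pm1}$.

The distance $\ell\gamma_p$ from $o$ to $go$ satisfies $\sinh\frac{\ell\gamma_p}2=\cosh d\,\sinh\frac\ell2$. In terms of boundary lengths, therefore,
\begin{equation}\label{lengths}
\sin\alpha=\frac{\cosh(\ell\gamma/2)}{\cosh(\ell\gamma_p/2)},\qquad
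\sin\omega=\frac1{\cosh d}=\frac{\sinh(\ell\gamma/2)}{\sinh(\ell\gamma_p/2)}.
\end{equation}

\subsection{Lassos and the half-pants they induce}

The \emph{lasso} of a non-simple ray from $p$ is its initial segment up to the first self-intersection. It consists of a \emph{spoke} followed by a loop. If that intersection is $x=r_v(t)=g\,r_v(s)$ with $s<t$, we call $g$ the \emph{holonomy} of $v$. Going out along the lasso and back along the spoke gives a closed path which lifts to $[o,x]\cup[x,go]$. The lasso is said to \emph{induce} the half-pants whose zipper is homotopic to this path, namely $P_g$.

Let $\HP$ be the set of half-pants induced by lassos. By Lemma~\ref{crossing}, a regular direction with holonomy $g$ lies in $I_g$. Every member of $\HP$ is induced by some regular direction, because a first crossing persists when the direction is moved slightly within, or into, $I_g$.

\subsection{The main theorem}

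\begin{thm}[Huang]\label{main}
Let $S$ be a closed hyperbolic surface and let $p\in S$. For $P\in\HP$, let $\Gap(P)$ be the angle measure of the set of directions at $p$ whose lassos induce $P$. Then $\Gap(P)\in[0,\pi]$, and
\[
\sum_{P\in\HP}\Gap(P)=2\pi .
\]
\end{thm}

\begin{proof}
Among the $g$ with $v\in I_g$, the holonomy of a regular direction $v$ is the one for which the time $t$ in \eqref{return} is least. This time is continuous on $I_g$, so the sets in question are measurable. They are disjoint and countable in number, and by Theorem~\ref{sparse} they cover almost all of the circle. Finally, $\Gap(P_g)\leq|I_g|+|I_{g^{-1}}|=2(\alpha-\omega)<\pi$.
\end{proof}

To state the value of $\Gap(P)$ for $P=P_g$, we need a few parameters besides $\ell$ and the quantities $d,\alpha,\omega$ given by \eqref{lengths}.

If $p$ has preimages in the interior of $P$, we shall see that one of them is distinguished, and we call it the \emph{corner} of $P$. Let its coordinates be $(\tau,\delta)$, with $0\leq\tau<\ell$ and $0<\delta<d$. By \eqref{graph}, the point $(y,\delta)$ is seen from $o$ in the direction
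\[
\Theta(y)=\arctan\frac{\sinh y}{\sinh d\cosh y-\cosh d\tanh\delta}.
\]
We also put
\[
\Psi=\arccosh\left(\frac{\tanh d}{\tanh\delta}\cosh\frac\ell2\right)-\frac\ell2 .
\]
When the zipper crosses itself we need a winding number $n$ as well. Let $\beta$ be the perpendicular in $P$ from the tip to the cuff. From the corner, launch the geodesic whose initial direction in $S$ is that of $\beta$, and let $n$ be the number of times it meets $\beta$ before leaving $P$. If $n>0$, choose between $g$ and $g^{-1}$ so that $y$ decreases along this geodesic.

\begin{thm}\label{gaps}
Let $P\in\HP$.
\begin{enumerate}
\item If $p$ has no preimage in the interior of $P$, then $\Gap(P)=2\alpha-2\omega$.
\item If $p$ has such a preimage and the zipper does not cross itself, then
\[
\Gap(P)=2\alpha-\Theta\left(\ell\left\lceil\frac{\Psi-\tau}{\ell}\right\rceil+\tau\right)
-\Theta\left(\ell\left\lceil\frac{\Psi+\tau}{\ell}\right\rceil-\tau\right).
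\]
\item If the zipper crosses itself, then $p$ has such a preimage, and
\[
\Gap(P)=
\begin{cases}
\max\{\Theta(\tau)-\omega,0\}+\max\{\Theta(\ell-\tau)-\omega,0\}, & n=0,\\[2pt]
\Theta(n\ell+\tau)-\max\{\omega,\Theta(n\ell+\tau-\ell)\}, & n\geq1.
\end{cases}
\]
\end{enumerate}
\end{thm}

Here a self-crossing of the zipper means a transverse intersection of two of its interior points.

\subsection{Computing the gap-angles}

For $\theta\in I_g$, let $x$ be the point where $r_\theta$ meets $gr_\theta$. Let $T_\theta$ be the triangle with vertices $o,x,go$, and put
\[
K_\theta=\bigcup_{j\in\mathbb Z}g^j[o,x].
\]
For $\theta\in I_{g^{-1}}$ we make the same definitions with $g^{-1}$. Since $x$ is interior to $g[o,x]$, every point of $K_\theta$ other than a tip is interior to one of these segments.

\begin{lem}\label{pockets}
Apart from its tips, $K_\theta$ lies in $\Int C$. It cuts $C$ into convex pieces: the triangles $g^jT_\theta$ and the closed convex hull $N_\theta$ of $\cg x$.
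\end{lem}

\begin{proof}
Let $\theta\in I_g$. The ray $r_\theta$ enters $\Int C$ and misses $A$, and by \eqref{graph} it leaves $C$ at a point $e$ of the upper boundary beyond $go$. The chords $[o,e]$ and $[go,ge]$ have interlaced endpoints, so they cross in $\Int C$, necessarily at $x$. By Lemma~\ref{crossing}, $K_\theta/\cg$ is an embedded lasso in the annulus $P_g$. It cuts $P_g$ into a disc and an annulus, which lift to $T_\theta$ and $N_\theta$.
\end{proof}

In particular, a lasso lies in the half-pants that it induces. We call the closed pieces in Lemma~\ref{pockets} \emph{pockets}. Each has one side in $\partial C$, its \emph{mouth}, and all its other sides lie in $K_\theta$.

Now fix a regular direction $v$ with holonomy $g$, and write $P,K,T,N$ for $P_g,K_v,T_v,N_v$. The only marked points of $K$ are the tips. Since the lasso in $S$ has just one double point,
\begin{equation}\label{disjoint}
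hK\cap K=\emptyset\qquad\text{for all }h\in\Gamma\setminus\cg .
\end{equation}
For each pocket $\Pi$, let $\widehat\Pi$ be the closed convex hull of its mouth and the marked points it contains. These hulls meet $K$ only at tips. Put
\[
R=C\setminus\bigcup_\Pi\widehat\Pi .
\]
This is a connected, open, $g$-invariant strip. It contains no marked point, and it contains all of $K$ except the tips. Its sides are segments joining marked points, and possibly $A$. Its angle at a tip is positive. At any other marked point of $\partial R$ its angle is at least $\pi$, because the hulls are convex.

\begin{lem}\label{maximum}
Let $X\subset\mathbb H$ be closed and $g$-invariant. Suppose that every unmarked point of $X$ lies off $K$ and is interior to a geodesic segment contained in $X$. Then $X\cap R=\emptyset$.
\end{lem}

\begin{proof}
Each pocket is compact, or compact modulo $\cg$. If $X$ met $R$, then for some pocket $\Pi$ the distance to $\widehat\Pi$ would attain a positive maximum on $X\cap\Pi$, say at $z$. The point $z$ is unmarked and off the mouth, hence off $K$ and interior to $\Pi$. But along a geodesic of $\mathbb H$, the distance to a closed convex set has no positive local maximum.
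\end{proof}

\begin{lem}\label{embedded}
The annulus $R/\cg$ embeds in $S$. Apart from the tips, $\partial R$ contains at most one $\cg$-orbit of marked points.
\end{lem}

\begin{proof}
Let $h$ range over $\Gamma\setminus\cg$. The unions $\bigcup hK$ and $\bigcup h\,\partial R$ are locally finite, hence closed, and they are $g$-invariant. By \eqref{disjoint}, Lemma~\ref{maximum} applies to the first. So every $hK$ misses $R$, or equivalently, $K$ misses every $hR$.

It follows that $K$ cannot meet a side of $hR$ at an unmarked point. A transverse intersection would take $K$ into $hR$. A tangential one would make a translate of $r_v$ run along an axis or into a marked point, contrary to regularity. Thus Lemma~\ref{maximum} applies to the second union too, and $R$ misses $h\,\partial R$. Since $R$ is connected and contains points of $K$, which are outside $hR$, we get $R\cap hR=\emptyset$.

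The angles of $R$ at $\cg$-inequivalent marked points therefore project to disjoint sectors at $p$. The tip takes up a positive angle, which leaves no room for two angles of at least $\pi$.
\end{proof}

Every vertex of a hull is a marked point of $\partial R$, so there are two possibilities.
\begin{enumerate}
\item[(A)] There is no marked point in $\Int T$. Then $R=\Int C\setminus\widehat N$, where $\widehat N$ is either $A$ or the closed convex hull of one orbit $\cg q$ of marked points in $\Int C$. Here $\widehat N$ is the hull of $A$ and all the marked points of $\Int C$, so $R$ is determined by $P$.
\item[(B)] The hull $\widehat T$ is a triangle $\Delta$ with vertices $o,q,go$, where $q\in\Int T$, and $R=\Int C\setminus\bigcup_jg^j\Delta$.
\end{enumerate}
The image of $q$ in $P$ is the corner. The description in (B) is unchanged if $g,q,\Delta$ are replaced by $g^{-1},g^{-1}q,g^{-1}\Delta$.

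\begin{lem}\label{premature}
In case (B), write $q=ho$ with $h\in\Gamma$.
\begin{enumerate}
\item[(a)] No regular direction pointing into $\Delta$ or $g^{-1}\Delta$ induces $P$.
\item[(b)] The zipper crosses itself.
\item[(c)] Every ray $hr_\theta$ with $|\theta|<\alpha$ leaves $C$ through the open segment $(o,go)$.
\end{enumerate}
\end{lem}

\begin{proof}
The segment $[q,hq]=h[o,q]$ is a side of $hR$. Near $q$, the strip $R$ fills the complement of $\Delta$, so by Lemma~\ref{embedded} this segment starts in the closed angle of $\Delta$ at $q$. In particular $o$ is not on the axis of $h$.

Apply Lemma~\ref{crossing} to $h$ and translate by $h$. The ray from $q$ to $h^+$ and the rays $hr_w$ with $w\in I_h$ start strictly between $[q,o]$ and $[q,hq]$. They therefore enter $\Delta$ and cross the opposite side $(o,go)$. Now $I_h$ is the angle subtended at $o$ by the ray from $q$ to $h^+$. Hence it contains the direction of $go$, which gives (b), and it contains every direction $w$ pointing into $\Int\Delta$.

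For such $w$, the rays $r_w$ and $hr_w$ cross $\Delta$ from different vertices to the opposite sides, so they meet in $\Int\Delta$. As $w\in I_h$, the ray $r_w$ is the later one to arrive. Its lasso is thus complete before it leaves $\Int\Delta$. Since $\Int\Delta\subset\Int T$ is disjoint from its images under $g^{\pm1}$, the holonomy of $w$ is not $g^{\pm1}$. By symmetry the same holds for $g^{-1}\Delta$, which proves (a).

The angle $(-\alpha,\alpha)$ at $o$ is made up of the angles of $\Delta$, $g^{-1}\Delta$ and $R$. The map $h$ carries each of them into the angle of $\Delta$ at $q$: the first as just shown, the second by symmetry, and the third by Lemma~\ref{embedded}. This proves (c).
\end{proof}

In case (A) the zipper lifts to $\partial R$, so by Lemma~\ref{embedded} it does not cross itself. Thus (A) corresponds to parts 1 and 2 of Theorem~\ref{gaps}, and (B) to part 3. In particular, which case occurs depends only on $P$.

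\begin{proof}[Proof of Theorem \ref{gaps}]
We need only consider regular directions $\theta$ with $\omega<|\theta|<\alpha$. By Lemmas~\ref{crossing} and~\ref{embedded}, such a direction induces $P$ whenever $K_\theta$ lies in $R$ apart from its tips.

\emph{Case (A).} This condition is also necessary, because every regular direction inducing $P$ yields the same $R$. If $\widehat N=A$ the condition always holds, which gives part 1.

Otherwise let $\theta\in I_g$. The hull $\widehat N$ misses $K_\theta$ if and only if it lies strictly below the line carrying $r_\theta$. Indeed, if it misses $K_\theta$ then it lies in the pocket $N_\theta$, which meets that line only in a side; the converse follows from $g$-invariance. So the condition is that $\theta>\Theta(j\ell+\tau)$ for all $j$. Arguing in the same way on $I_{g^{-1}}$, we obtain
\[
\Gap(P)=2\alpha-\sup_j\Theta(j\ell+\tau)-\sup_j\Theta(j\ell-\tau).
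\]
Both suprema lie in $[\omega,\alpha]$, since $\cg q\subset C$ and $\Theta(y)\to\omega$ as $y\to\infty$. To locate them, clear denominators in the formula for $\tan\Theta$:
\[
\Theta(y+\ell)\leq\Theta(y)\iff\tanh\delta\,\cosh\bigl(y+\tfrac\ell2\bigr)\geq\tanh d\,\cosh\tfrac\ell2 .
\]
For $y\geq0$ this says that $y\geq\Psi$, and $\Theta$ is negative for $y<0$. Each supremum is therefore attained at the first term of its progression that is at least $\Psi$. This is part 2.

\emph{Case (B).} Let $q=(y,\delta)$. By Lemma~\ref{premature}(a), a direction inducing $P$ lies between the directions of $g^{-1}q$ and $q$:
\begin{equation}\label{window}
\Theta(y-\ell)<\theta<\Theta(y).
\end{equation}
Conversely, let $\theta\in I_g$ satisfy \eqref{window}. Then $q$ lies above the line of $r_\theta$, below the line of $gr_\theta$, and below the line through $o$ and $go$. In other words $q\in\Int T_\theta$. So $\Delta\subset T_\theta$ meets $K_\theta$ only at tips, and $\theta$ induces $P$. Moreover $\theta$ yields the same $R$, and hence the same corner, as $v$. The arc $I_{g^{-1}}$ is symmetric. Therefore
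\[
\Gap(P)=\bigl|\,\bigl(\Theta(y-\ell),\Theta(y)\bigr)\setminus[-\omega,\omega]\,\bigr| .
\]
The geodesic used to define $n$ lifts to $hr_0$. By Lemma~\ref{premature}(c), it runs from $q$ to a point of $\partial C$ whose first coordinate is in $(0,\ell)$. The lifts of $\beta$ are the perpendiculars over the multiples of $\ell$, so with our choice of orientation $y=n\ell+\tau$. Since $\Theta$ is odd and $\Gap(P)>0$, this gives part 3.
\end{proof}

\section{Discussion}

The three parts of Theorem~\ref{gaps} correspond to Huang's embedded, one-holed torus and thrice-holed sphere types. Part 1 also covers the borderline positions in which $p$ has a second preimage on $\partial P$. For $y\geq0$, our $\Theta(y)$ is his $\Theta(\delta,y,d)$. A reader comparing with the arXiv version of \cite{huang} will find the following differences.
\begin{enumerate}
\item The parameters $\tau$ and $\delta$ are defined there on the understanding that $p$ has a single interior preimage. We do not need this, since Lemma~\ref{embedded} selects the preimage that matters.
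\item His winding number is a signed count of the self-intersections of the image of $\beta$. We fix the sign by orienting the cuff, and we count the crossings made inside $P$ by the initial arc, which is what the formula uses. Our $n\ell+\tau$ takes the place of his $|n\ell\gamma-\tau|$.
\item The quotient giving $\cosh d$ is printed there upside down, and the threshold $\Psi$ is different from ours. The printed threshold stays bounded as $\delta\to0$ with $\ell$ and $d$ fixed. It would then give a value larger than the upper bound $2(\alpha-\omega)$, so our $\Psi$ should be read as a correction.
\end{enumerate}

Huang's extension of the Birman--Series theorem to broken geodesics on cone surfaces is a separate result, and it says more than Theorem~\ref{sparse}. We have neither used nor reproved it. The identity needs only that the simple directions at $p$ form a null set, and the arcs $I_g$ which contain the gaps already show this.

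\end{document}
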